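\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Ly}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ov}{\mathcal Ov}
\newcommand{\coc}{\operatorname{c-occ}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\vol}{vol}

\title{The feasible region for classical patterns of permutations is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting proportions of the classical patterns of size $k$ in large permutations fill a compact set, the \emph{feasible region}. Its dimension is known, but for $k\ge3$ it is neither convex nor semialgebraic. We prove that it is homeomorphic to a closed ball for every $k$. The same holds for the Erd\H os--Lov\'asz--Spencer region of subgraph densities.

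In the interior of the ball we then solve the inverse problem exactly. The numbers of occurrences of the Lyndon permutations can be prescribed freely, and each prescription is met by $n!\,e^{-O(n)}$ permutations of size $n$. Finally, the numbers of consecutive occurrences can be prescribed at the same time.
\end{abstract}

\noindent\textbf{Keywords:} permutation patterns, feasible regions, permutons, nilpotent groups, homology manifolds.

\section{Introduction}

\subsection{Motivations}

Pattern packing, quasirandomness and large deviations for permutations all concern one object: the set of pattern statistics that a large permutation can have. We determine this set up to homeomorphism, together with the exact pattern counts that occur in its interior.

Let $\Sy_n$ be the set of permutations of size $n$. For $\pi\in\Sy_k$ and $\sigma\in\Sy_n$, let $\occ(\pi,\sigma)$ count the sets of $k$ positions on which $\sigma$ is ordered like $\pi$. Let $\coc(\pi,\sigma)$ count those sets that are intervals. The \emph{feasible regions} $clP_k$ and $P_k$ are the sets of limit points, as $n\to\infty$, of the respective vectors of densities
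\[
\Big(\occ(\pi,\sigma)\big/\tbinom nk\Big)_{\pi\in\Sy_k}
\qquad\text{and}\qquad
\big(\coc(\pi,\sigma)/n\big)_{\pi\in\Sy_k}.
\]
A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ whose marginals are uniform. Write $\Delta_\pi(\mu)$ for the probability that $|\pi|$ independent $\mu$-points form $\pi$. By \cite{HKMRS}, $clP_k$ is the set of vectors $(\Delta_\pi(\mu))_{\pi\in\Sy_k}$. Sampling from $\mu$ approximates such a vector by permutations of every large size.

The consecutive case was settled by Borga and Penaguiao. The \emph{overlap graph} $\Ov(k)$ has vertex set $\Sy_{k-1}$. Each $\pi\in\Sy_k$ is an edge, leading from the pattern of its first $k-1$ entries to that of its last $k-1$ entries. The \emph{inflation} $u[\tau_1,\dots,\tau_r]$ is obtained from $u\in\Sy_r$ by replacing its $i$-th point with a small copy of $\tau_i$.

\begin{theorem}[\cite{BP}]\label{thm:BP}
The region $P_k$ is the cycle polytope of the strongly connected graph $\Ov(k)$, and has dimension $k!-(k-1)!$. Moreover, suppose that $|\sigma_1^m|,|\sigma_2^m|\to\infty$, that the consecutive densities of $\sigma_1^m$ converge, and that the classical densities of $\sigma_2^m$ converge. Then $\sigma_2^m[\sigma_1^m,\dots,\sigma_1^m]$ has both limits.
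\end{theorem}

Much less is known about $clP_k$. The recent survey \cite{BFW} regards a concrete description as out of reach, and lists the structure of feasible regions among the open problems of the area.

\subsection{Definitions and informal statement of the main results}

The \emph{direct sum} $\sigma\oplus\tau$ is the inflation $12[\sigma,\tau]$. Every permutation is uniquely a direct sum of indecomposable ones, its \emph{blocks}, so it can be read as a word in them. Order the indecomposable permutations by size and then lexicographically. A permutation is \emph{Lyndon} if its word is lexicographically smaller than each of its proper suffixes. Let $\Ly_k$ be the set of Lyndon permutations of sizes $2,\dots,k$. For $k=2,3,4$ it has $1,5,22$ elements.

\begin{theorem}[\cite{GKMP}]\label{thm:GKMP}
For $|\pi|\le k$, the density $\Delta_\pi$ is a polynomial in $(\Delta_w)_{w\in\Ly_k}$. The set of vectors $(\Delta_w(\mu))_{w\in\Ly_k}$ has non-empty interior in $\R^{\Ly_k}$.
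\end{theorem}

We therefore regard $clP_k$ as a subset of $\R^{\Ly_k}$. Its interior, boundary and volume are taken there.

Our first result is that $clP_k$ is a closed ball (Theorem~\ref{thm:ball}). It comes from a general theorem on sets with the following non-commutative form of convexity.

\begin{definition}\label{def:sumclosed}
Let $A=A_0\oplus\dots\oplus A_k$ be a finite-dimensional graded associative real algebra with $A_0=\R\one$. Put $A_+=A_1\oplus\dots\oplus A_k$, and write $x_j$ for the component of $x$ in $A_j$. Let $\delta_t$ multiply $A_j$ by $t^j$, and set
\[
x*_ty=\delta_{1-t}(x)\,\delta_t(y).
\]
Fix a linear form $m$ on $A_1$. A non-empty compact set $C\subseteq\{x\in\one+A_+ : m(x_1)=1\}$ is \emph{sum-closed} if $x*_ty\in C$ for all $x,y\in C$ and $t\in[0,1]$.

For $j\ge1$, let $n_j$ be the dimension of the linear span of the image of $\{x_j:x\in C\}$ in $A_+/A_+^2$. The \emph{excess} of $C$ is $\sum_j\max(n_j-1,0)$.
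\end{definition}

When $A_+=A_1$, being sum-closed means being convex. We show that every sum-closed set of excess at least six is a ball (Theorem~\ref{thm:general}). This also covers graphs, pattern-avoiding permutations and vincular patterns. We do not obtain equations for the boundary.

Our second result concerns finite permutations. Every integer vector whose normalization lies well inside $clP_k$ is the vector of Lyndon pattern counts of a permutation, and we estimate the number of these permutations (Theorem~\ref{thm:exact}). Our third result turns the asymptotic independence in Theorem~\ref{thm:BP} into an exact one (Theorem~\ref{thm:mixing}).

\subsection{State-of-the-art and a conjecture}

\subsubsection{Feasible regions}

Erd\H os, Lov\'asz and Spencer \cite{ELS} found the dimension of the region of subgraph densities. For permutations, Glebov et al.\ \cite{GHKKKL} gave a lower bound on the dimension, and a theorem of Vargas \cite{Var} gives an upper bound. Borga and Penaguiao \cite{BP} conjectured that the latter is sharp. This is Theorem~\ref{thm:GKMP}, due to Garbe, Kr\'al', Malekshahian and Penaguiao.

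These results locate one small ball inside the region. They leave open whether the region has holes, pinch points or parts of lower dimension. Its boundary is certainly irregular. The projection to the densities of $12$ and $123$ is Razborov's region with infinitely many scallops \cite{Raz,KKRW}. For graphs, the validity of linear inequalities between densities is undecidable \cite{HN}. To our knowledge, the homeomorphism type was not known for permutations with $k\ge3$, or for graphs with $k\ge4$.

\subsubsection{Prescribed pattern counts}

Kenyon, Kr\'al', Radin and Winkler \cite{KKRW} count permutations with \emph{approximately} prescribed densities by maximizing an entropy; see also \cite{Tra}. We recall from lectures of Winkler the question of whether this entropy is finite at all interior points. We answer it for $clP_k$.

Exact counts were studied by Beniamini, Lavee and Linial \cite{BLL}, who constructed permutations in which all patterns of size three occur equally often. For words, Lejeune, Rigo and Rosenfeld \cite{LRR} studied the number of vectors of subword counts and its connection with nilpotent groups.

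\subsubsection{Semigroups and balls}

Direct sums and disjoint unions are the basic tool in \cite{BP,ELS,GKMP,GHKKKL}. We combine them with a standard fact about subsemigroups of Lie groups: the interior is an ideal \cite{HHL}. Bellettini and Le Donne \cite{BL} used the same mechanism to prove that certain subsets of Carnot groups are contractible.

Galashin, Karp and Lam \cite{GKL} showed that a compact set is a ball if a contractive flow pushes it into its interior. We use their method for $k=3$. For larger $k$ we have no such flow, only an isotopy. We show instead that the boundary satisfies the hypotheses of the manifold recognition theorem of Edwards and Quinn. The assumption on the excess serves for general position, and we expect that it can be dropped.

\begin{conjecture}
Every sum-closed set is homeomorphic to a closed ball.
\end{conjecture}

\section{First main result: The shape of $clP_k$}

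\begin{theorem}\label{thm:ball}
For every $k\ge2$, there is a homeomorphism of $\R^{\Ly_k}$ that maps $clP_k$ onto the closed unit ball.
\end{theorem}

In particular, $clP_k$ is the closure of its interior, the interior is an open cell, and the boundary is a sphere. For $k\ge4$ we deduce this from the next result.

\begin{theorem}\label{thm:general}
Let $C$ be a sum-closed set of excess at least six. Then $C$ is homeomorphic to a closed ball. More precisely, a homeomorphism of the space $M\cong\R^d$ of Lemma~\ref{lem:group} maps $C$ onto the closed unit ball.
\end{theorem}

\subsection{Pushing a sum-closed set into its interior}

The set $\one+A_+$ is a nilpotent group, and $\exp\colon A_+\to\one+A_+$ is a polynomial bijection with polynomial inverse $\log$. Let $C$ be sum-closed. The set $S=\{\delta_t(x):t>0,\ x\in C\}$ is a semigroup, because
\[
\delta_s(x)\delta_t(y)=\delta_{s+t}(x*_{t/(s+t)}y).
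\]
Let $G$ be the Zariski closure of $S$ in $\one+A_+$, and let $M=\{g\in G:m(g_1)=1\}$.

\begin{lemma}\label{lem:group}
The set $G$ is a group, invariant under $\delta_t$ for $t>0$, and $\log$ identifies $M$ with an affine space $\R^d$. The set $C$ has non-empty interior in $M$. Every polynomial that vanishes on $C$ vanishes on $M$.
\end{lemma}

\begin{proof}
Closure under products and dilations passes from $S$ to $G$. For $g\in G$, the polynomial curve $s\mapsto\exp(s\log g)$ lies in $G$ at all positive integers, hence at all real $s$. So $G$ is a closed subgroup, and $\mathfrak g=\log G$ is its Lie algebra. The set $\log M$ is the affine hyperplane $m(\xi_1)=1$ of $\mathfrak g$.

For $x^1,\dots,x^r\in C$, consider the polynomial map
\[
F(t_1,\dots,t_r)=\delta_{t_1}(x^1)\cdots\delta_{t_r}(x^r).
\]
The Zariski closure $Z$ of its image is irreducible. It lies in $G$, since $F((0,\infty)^r)\subseteq S$. Choose the tuple so that $\dim Z$ is maximal. Appending any $x\in C$ gives an irreducible variety that contains both $Z$ and the curve $\delta_t(x)$, and this variety must equal $Z$. Hence $Z=G$.

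Thus the semialgebraic set $\log F((0,\infty)^r)$ is Zariski dense in $\mathfrak g$, so it has non-empty interior. It follows that $S$ has non-empty interior in $G$. The map $(t,x)\mapsto\delta_t(x)$ is a homeomorphism from $(0,\infty)\times M$ onto an open subset of $G$, and it maps $(0,\infty)\times C$ onto $S$. So $C$ has non-empty interior in $M$.

Finally, let $f$ vanish on $C$. For large $N$, the function $m(g_1)^Nf(\delta_{1/m(g_1)}g)$ is a polynomial in $g$. It vanishes on $S$, hence on $G$.
\end{proof}

From now on we work in $M=\R^d$. Fix $p\in\inte C$, and put
\[
D=M\setminus\inte C,\qquad B=C\cap D=\partial C,\qquad \varphi_t(x)=x*_tp .
\]
For $0\le t<1$, the map $\varphi_t$ is a diffeomorphism of $M$. Moreover, $\varphi_0$ is the identity and $\varphi_1$ is constant with value $p$.

For $x\in C$ and $t>0$, the map $y\mapsto x*_ty$ is a homeomorphism of $M$ that sends $C$ into $C$. It therefore sends $p$ to an interior point of $C$. This proves
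\begin{equation}\label{eq:push}
\varphi_t(C)\subseteq\inte C\qquad\text{and}\qquad\varphi_t^{-1}(D)\subseteq M\setminus C\qquad(0<t<1).
\end{equation}

We next find coordinates on which $\varphi_t$ acts by pure scaling. Let $q\colon A_+\to A_+/A_+^2$ be the quotient map. The map $g\mapsto q(g-\one)=q(\log g)$ turns products into sums. The space $W=q(\mathfrak g)$ is the span of $q(S-\one)$. So it is graded, with $\dim W_j=n_j$. Put
\[
W'=\bigoplus_jW_j/\R q(p_j),
\]
and let $\ell(x)$ be the class of $q(\log x)$ in $W'$. The dimension of $W'$ is at least the excess of $C$.

The linear map $\mathfrak g\to W'$ is onto, and its kernel contains the point $\log p$ of $\log M$. Hence $\ell\colon M\to W'$ is an affine surjection. Since each $q(p_j)$ vanishes in $W'$,
\begin{equation}\label{eq:scale}
\ell(\varphi_t(x))=\delta_{1-t}\,\ell(x).
\end{equation}

The following lemma is the key step.

\begin{lemma}\label{lem:retract}
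There is a continuous map $r\colon M\setminus\{p\}\to B$ that fixes $B$ pointwise and has the following property: for each $y$ there is $s>0$ with $\ell(r(y))=\delta_s\ell(y)$.
\end{lemma}

\begin{proof}
We define $r$ separately on $C\setminus\{p\}$ and on $D$. In the first case put $\psi_t=\varphi_t$, and in the second put $\psi_t=\varphi_t^{-1}$. By \eqref{eq:push}, the compact set $B_t=\psi_t(B)$ is disjoint from $B$ for $0<t<1$. As $t\to1$, it tends to $p$ in the first case and leaves every compact set in the second.

Let $V_t$ be the vector field with $\partial_t\psi_t=V_t\circ\psi_t$. It is smooth on $[0,1)\times M$. For $0<t<1$ put
\[
\varepsilon(t)=\min\{1-t,\dist(B_t,B)\},\qquad
\chi_t(y)=\max\Big\{0,\,1-\frac{\dist(y,B_t)}{\varepsilon(t)}\Big\},
\]
and consider the equation
\begin{equation}\label{eq:ode}
y'(t)=\chi_t(y(t))\,V_t(y(t)).
\end{equation}
On compact subintervals of $(0,1)$, the right side is continuous, compactly supported and uniformly Lipschitz in $y$. So solutions exist on all of $(0,1)$, are unique, and depend continuously on their initial data. The right side is also bounded for $t\in(0,1/2]$. For each $b\in B$, both the constant $b$ and the curve $\psi_t(b)$ are solutions.

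Each $y\ne p$ has a neighborhood on which $\chi_t$ vanishes for all $t$ near $1$. Let $y(t)$ be the solution that equals $y$ for $t$ near $1$, and define
\[
r(y)=\lim_{t\to0}y(t).
\]
The speed is bounded near $t=0$, so the limit exists uniformly in $y$. Thus $r$ is continuous, and it fixes $B$.

Let $y\notin B$. By uniqueness, neither $y(t)$ nor $\psi_t^{-1}(y(t))$ ever lies in $B$. For $t$ near $1$, one of these points is in $\inte C$ and the other is outside $C$. Indeed, in the first case $y\in\inte C$ and $y\notin\varphi_t(C)$, while in the second $y\notin C$ and $\varphi_t(y)\in\inte C$. The two points therefore stay on opposite sides of $B$ for all $t$. Both tend to $r(y)$ as $t\to0$, so $r(y)\in B$.

Finally, let $E$ act on the part of $W'$ of degree $j$ as multiplication by $j$. By \eqref{eq:scale} and \eqref{eq:ode},
\[
\frac{d}{dt}\ell(y(t))=\mp\frac{\chi_t(y(t))}{1-t}\,E\,\ell(y(t)).
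\]
The scalar factor vanishes near $t=1$, so it is integrable on $(0,1)$. This gives the last claim.
\end{proof}

\subsection{Recognizing the boundary}

An \emph{ENR} is a space homeomorphic to a retract of an open subset of a Euclidean space. A \emph{homology $n$-manifold} is an ENR $X$ with $H_*(X,X\setminus\{x\})\cong H_*(\R^n,\R^n\setminus\{0\})$ for all $x\in X$. It has the \emph{disjoint disks property} if any two maps of the $2$-disk into $X$ can be approximated arbitrarily well by maps with disjoint images. We use four published results.

\begin{itemize}
\item[(T1)] (Quinn \cite{Qui}.) A connected homology $n$-manifold $X$ with $n\ge5$ has an integer index $i(X)$. The index is $1$ for manifolds. It does not change when $X$ is replaced by a non-empty connected open subset, or by $X\times\R$.
\item[(T2)] (Edwards and Quinn \cite{Edw,Qui}; see also \cite{Dav}.) If moreover $i(X)=1$ and $X$ has the disjoint disks property, then $X$ is a topological manifold.
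\item[(T3)] (Newman \cite{New}.) A closed $(n-1)$-connected topological $n$-manifold with $n\ge5$ is homeomorphic to the $n$-sphere.
\item[(T4)] (\v Cernavski\u\i\ and Daverman, see \cite[Chapter 7]{DV}, together with Brown \cite{Bro}.) Let $B\subseteq\R^d$ be a topological $(d-1)$-sphere with $d\ge5$. Suppose that every neighborhood $U$ of a point of $B$ contains a neighborhood $U'$ of that point such that all loops in $U'\setminus B$ contract in $U\setminus B$. Then a homeomorphism of $\R^d$ maps $B$ onto the unit sphere.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $d\ge\dim W'\ge6$. By Lemma~\ref{lem:retract}, the sets $B$ and $D$ are retracts of $M\setminus\{p\}$, and $C$ is a retract of $M$. So all three are ENRs, $C$ is connected, and $B$ is $(d-2)$-connected.

\emph{Step 1: $B$ is a homology $(d-1)$-manifold.}
Let $X=X_1\cup X_2$, where $X_1$, $X_2$ and $X_0=X_1\cap X_2$ are closed in $X$ and are ENRs. This triad is excisive, and it remains so after a point $b\in X_0$ is deleted. If $H_*(X_i,X_i\setminus\{b\})=0$ for $i=1,2$, the relative Mayer--Vietoris sequence gives
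\begin{equation}\label{eq:MV}
H_j(X,X\setminus\{b\})\cong H_{j-1}(X_0,X_0\setminus\{b\}).
\end{equation}

Let $b\in B$. By \eqref{eq:push}, the maps $\varphi_t$ with $0\le t\le1/2$ form a homotopy of the pair $(C,C\setminus\{b\})$. It starts at the identity and ends in a map into $C\setminus\{b\}$. Hence $H_*(C,C\setminus\{b\})=0$. The maps $\varphi_t^{-1}$ give the same conclusion for $D$. Now apply \eqref{eq:MV} to $M=C\cup D$.

\emph{Step 2: $i(B)=1$.}
Consider the connected ENR
\[
Y=(C\times\{0\})\cup(B\times[0,\infty)).
\]
It is a homology $d$-manifold. At points of $B\times\{0\}$ this follows from \eqref{eq:MV} and Step 1. The remaining points lie in the open subsets $\inte C\times\{0\}$ and $B\times(0,\infty)$, where it is clear. The first of these subsets is a manifold, so (T1) gives $i(B)=i(B\times\R)=i(Y)=1$.

\emph{Step 3: $B$ has the disjoint disks property.}
Let $f,g$ be maps of the $2$-disk into $B$. Approximate them by smooth maps $f',g'$ into $M$. The set
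\[
\{\delta_s\ell(g'(b))-\ell(f'(a)) : a,b\text{ in the disk},\ s>0\}
\]
is a smooth image of a space of dimension five. Since $\dim W'\ge6$, it has measure zero in $W'$. The map $\ell$ is an affine surjection. So, after an arbitrarily small translation of $f'$, we have
\[
\ell(f'(a))\ne\delta_s\ell(g'(b))\qquad\text{for all $a,b$ and all $s>0$.}
\]
By Lemma~\ref{lem:retract}, the maps $r\circ f'$ and $r\circ g'$ have disjoint images. They are close to $f$ and $g$, because $r$ is continuous and fixes the compact set $B$.

By (T2), $B$ is a closed manifold. By (T3), it is a $(d-1)$-sphere.

\emph{Step 4: $B$ is flat.}
A loop in $M\setminus B$ near a point $b\in B$ lies in $\inte C$ or in $M\setminus C$. Suppose that it lies in $\inte C$. Fill it with a small disk in $M$, and retract this disk onto $C$. The result is a small disk in $C$ with the same boundary.

For small $t>0$, the image of this disk under $\varphi_t$ lies in $\inte C$. So does the track of the loop under $(\varphi_s)_{0\le s\le t}$. Together they contract the loop near $b$ and away from $B$. The other case is symmetric, using $D$ and $\varphi_t^{-1}$.

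By (T4), a homeomorphism of $M$ maps $B$ onto the unit sphere. The two components of $M\setminus B$ must be $\inte C$ and $M\setminus C$, and the first is the bounded one.
\end{proof}

\subsection{Permutations and graphs}\label{sec:perm}

Let $A$ have as a basis the permutations of size at most $k$, graded by size. The unit $\one$ is the empty permutation. The product is the direct sum, set to zero when the size exceeds $k$. Let $m$ be the coefficient of the permutation of size one.

\begin{proof}[Proof of Theorem~\ref{thm:ball} for $k\ne3$]
For $k=2$ the region is an interval, so let $k\ge4$. Identify $clP_k$ with the set $C$ of all elements
\[
x(\mu)=\sum_{|\pi|\le k}\frac{\Delta_\pi(\mu)}{|\pi|!}\,\pi .
\]
Let $\mu\oplus_t\nu$ be the permuton made of a copy of $\mu$ of mass $1-t$ in the lower left corner and a copy of $\nu$ of mass $t$ in the upper right corner. Splitting a sample between the two copies gives $x(\mu\oplus_t\nu)=x(\mu)*_tx(\nu)$. So $C$ is sum-closed.

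The space $A_+^2$ is spanned by the decomposable permutations. The $13$ indecomposable permutations of size four are Lyndon, so $n_4=13$ by Theorem~\ref{thm:GKMP}. Hence Theorem~\ref{thm:general} applies.

It remains to identify $M$. By Theorem~\ref{thm:GKMP}, $C$ lies in the graph of a polynomial map on $\R^{\Ly_k}$, and has non-empty interior in that graph. By Lemma~\ref{lem:group}, $M$ also lies in the graph. Thus $M$ is a closed subset of the graph and a manifold of the same dimension. By invariance of domain, it is the whole graph.
\end{proof}

For $k=3$ the boundary has dimension four, and (T2) is not available. Here we construct a flow.

\begin{proof}[Proof of Theorem~\ref{thm:ball} for $k=3$]
Regard $C=clP_3$ as a set of formal linear combinations of the elements of $\Sy_3$. The Lyndon densities are affine coordinates on the hyperplane where the coefficients sum to one. Let $T$ be the parallel hyperplane where they sum to zero.

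Consider eight moves of a point in a permutation diagram. Four of them send the point to one of the corners. The other four send it to one of the sides and keep its other coordinate. Fix one move, and apply it to each point of a large permutation at the rings of its own Poisson clock of rate one.

The pattern of three given points then follows a Markov chain, whose generator we call $Q_i$ $(1\le i\le8)$. One clock affects the densities by $O(1/n)$, so they concentrate around their means. Hence $e^{tQ_i}C\subseteq C$ for $t\ge0$. By the Lie--Trotter formula, $C$ is forward invariant under
\begin{equation}\label{eq:control}
x'(s)=\sum_iu_i(s)\,Q_ix(s)
\end{equation}
for all non-negative step functions $u_i$.

We compute $Q=\sum_iQ_i$. Let $U$ be the sum of the six patterns. The four side generators add up to
\[
Q_{\rm side}\,x=2\Big(\sum_\pi x_\pi\Big)U-10x-\mathrm{reverse}(x)-\mathrm{complement}(x).
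\]
Let $\alpha(x)$ and $\beta(x)$ be the linear forms giving the densities of $12$ and $21$. The four corner generators are $x\mapsto3(\alpha(x)\pi+\beta(x)\pi'-x)$, where $(\pi,\pi')$ is one of
\[
(123,213),\qquad(123,132),\qquad(312,321),\qquad(231,321).
\]
A basis of $T$ is
\begin{gather*}
a=2[123]+2[321]-[132]-[213]-[231]-[312],\\
b_\pm=2[123]-2[321]\pm([132]+[213]-[231]-[312]),\\
c=[132]-[213],\qquad c'=[231]-[312].
\end{gather*}
We find
\[
Qa=-24a,\quad Qb_-=-16b_-,\quad Qb_+=-20b_++8b_-,\quad Qc=-22c,\quad Qc'=-22c'.
\]
So the flow $e^{tQ}$ contracts to its fixed point $x^*=U/6+a/48$, where $\alpha=\beta=1/2$. The differences of the corner generators at $x^*$ span $c,c',b_+$, and $Q_{\rm side}x^*=-a/4$. Therefore the vectors $Q_ix^*$ and $QQ_ix^*$ together span $T$.

We claim that $e^{tQ}x\in\inte C$ for all $x\in C$ and $t>0$. Consider the solution of \eqref{eq:control} that starts at $x$. The derivative of its value at time $t$, taken at $u\equiv1$ in the direction of step functions $h_i$, is
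\[
e^{tQ}\int_0^t\sum_ih_i(s)\,e^{-sQ}Q_ie^{sQ}x\,ds .
\]
By the inverse function theorem, it suffices to show that these vectors span $T$.

If they do not, a non-zero linear form $\lambda$ on $T$ annihilates $e^{-sQ}Q_ie^{sQ}x$ for all $i$ and all $s\in[0,t]$. By analyticity, it does so for all real $s$. Let $\lambda_\infty$ be a limit point of $\lambda e^{-sQ}/\|\lambda e^{-sQ}\|$ as $s\to\infty$. Then $\lambda_\infty(e^{-s'Q}Q_ix^*)=0$ for all $i$ and $s'$. Hence $\lambda_\infty$ annihilates all $Q_ix^*$ and $QQ_ix^*$, a contradiction. This proves the claim.

It follows that $x^*\in\inte C$ and that each other orbit meets $\partial C$ exactly once. The orbit lies outside $C$ before that time and in $\inte C$ afterwards, so the time depends continuously on the starting point. Choose a Euclidean norm on $T$ with an orthonormal basis of eigenvectors of $Q$. Each non-constant orbit also meets the unit sphere around $x^*$ exactly once. Shifting time along each orbit now gives the required homeomorphism.
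\end{proof}

\begin{corollary}\label{cor:graphs}
The following sets are homeomorphic to closed balls.
\begin{enumerate}
\item For $k\ge2$, the set of limit points of the vectors of induced densities of the $k$-vertex graphs in large graphs.
\item For $k\ge5$ and $|\tau|\ge3$, the set of limit points of the vectors of densities of the patterns of size $k$ in large $\tau$-avoiding permutations.
\end{enumerate}
\end{corollary}

\begin{proof}
We first record a way to get linear independence. Blow up an object $\rho$ of size $j$ with weights $t_1,\dots,t_j$. For $|\pi|=j$, the monomial $t_1\cdots t_j$ appears in the density of $\pi$ exactly when $\pi=\rho$. So in a family closed under blow-ups, the densities of the objects of size $j$ are linearly independent.

(1) Argue as for permutations, with graphs as the basis of $A$ and disjoint union as the product. Then $n_j$ is the number of connected graphs on $j$ vertices. For $k\ge4$ the excess is at least $(2-1)+(6-1)=6$. For $k=2$ the set is an interval. For $k=3$, by \cite{Raz} and the Kruskal--Katona theorem, it is the region between the graphs of two continuous functions that agree only at the endpoints.

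(2) After reversing $\tau$ if necessary, we may assume that it is indecomposable. The set in question consists of the points $x(\mu)$ with $\Delta_\tau(\mu)=0$, so it is sum-closed. The pattern $\tau$ contains some $\tau'\in\{231,312,321\}$. The $\tau'$-avoiding permutations are closed under inflation by decreasing permutations in the first two cases, and by increasing permutations in the third. They include $14$ indecomposable permutations of size five, so $n_5\ge14$.
\end{proof}

\section{Second main result: Exact numbers of occurrences}

The entropy of a permuton with density $g$ is $H(\mu)=-\iint g\log g$. It is $-\infty$ if there is no density. For $v\in\R^{\Ly_k}$ put
\[
s(v)=\sup\{H(\mu):\Delta_w(\mu)=v_w\text{ for all }w\in\Ly_k\}\in[-\infty,0].
\]
By \cite{Tra,KKRW}, the function $s$ is upper semicontinuous, and the Lyndon densities of a uniform element of $\Sy_n$ satisfy a large deviation principle with speed $n$ and rate function $-s$. Let $s_*$ be the lower semicontinuous envelope of $s$.

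\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $v\in\inte clP_k$. Let $a^n\in\Z^{\Ly_k}$ satisfy $a^n_w/\binom n{|w|}\to v_w$ for all $w$. Let $Z_n$ be the number of $\sigma\in\Sy_n$ such that
\[
\occ(w,\sigma)=a^n_w\qquad\text{for all }w\in\Ly_k .
\]
Then
\[
-\infty<s_*(v)\le\liminf_{n\to\infty}\frac1n\log\frac{Z_n}{n!}\le\limsup_{n\to\infty}\frac1n\log\frac{Z_n}{n!}\le s(v).
\]
Moreover, $s_*(v)=s(v)$ outside a meagre set of measure zero.
\end{theorem}

In particular, no congruence condition restricts the Lyndon counts.

By a theorem of Vargas \cite{Var}, these counts and $n$ determine $\occ(\pi,\sigma)$ for all $|\pi|\le k$. We recall the reason. For permutations of equal size, write $\pi'\prec\pi$ if $\pi'$ has fewer blocks, or has equally many blocks and a lexicographically smaller word. The product of the counts of the Lyndon factors of $\pi$ is a positive multiple of $\occ(\pi,\sigma)$, plus a combination of counts of shorter patterns and of patterns $\pi'\prec\pi$; see also \cite[Section 4]{GKMP}.

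\begin{corollary}\label{cor:number}
The number of distinct vectors $(\occ(\pi,\sigma))_{\pi\in\Sy_k}$ with $\sigma\in\Sy_n$ is
\[
(1+o(1))\,\vol(clP_k)\prod_{w\in\Ly_k}\binom n{|w|}.
\]
\end{corollary}

The proofs start from an approximate solution and correct it one pattern size at a time. We use the algebra $A$ of Section~\ref{sec:perm}, whose identification of $M$ with $\R^{\Ly_k}$ is valid for every $k\ge2$. Implied constants depend only on $k$. Put
\[
\Phi(\sigma)=\sum_{|\pi|\le k}\occ(\pi,\sigma)\,\pi,
\qquad\text{so that}\qquad
\Phi(\sigma\oplus\tau)=\Phi(\sigma)\Phi(\tau).
\]
The number of descents, denoted $\des$, is additive under $\oplus$. We keep track of it for use in Section~\ref{sec:mixing}.

\begin{lemma}\label{lem:switch}
For each $w\in\Ly_k$ there are permutations $u_w,u_w'$, of equal size and with equally many descents, such that
\[
\Phi(u_w')-\Phi(u_w)=z_w+(\text{terms of degree greater than }|w|).
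\]
Here $z_w\in A_{|w|}$ is the sum of $w$ and an integer combination of permutations $\pi\succ w$.
\end{lemma}

\begin{proof}
The pairs $\widehat\Phi(\sigma)=(\Phi(\sigma),\des\sigma)$ form a submonoid $\Lambda$ of $(\one+A_+)\times\Z$. Let $\Gamma$ be the group they generate.

First, $\Gamma=\Lambda\Lambda^{-1}$, by the classical argument for nilpotent groups \cite{NT}. For $g_0,h_0\in\Lambda$, put $g_{i+1}=g_ih_i$ and $h_{i+1}=h_ig_i$. By induction, the first components of $g_i$ and $h_i$ agree up to degree $i$. Their second components agree for $i\ge1$. So $g_k=h_k$, which shows that $h_0^{-1}g_0\in\Lambda\Lambda^{-1}$.

It therefore suffices to find in $\Gamma$ an element $(\one+z_w+\text{higher terms},\,0)$.

Let $\alpha\in\Sy_j$. For $I\subseteq[j]$, let $\alpha|_I$ be the pattern of $\alpha$ on $I$. Define elements of $\Gamma$ by
\[
\gamma_0(I)=\widehat\Phi(\alpha|_I),\qquad
\gamma_i(I)=\gamma_{i-1}(I)\,\gamma_{i-1}(I\setminus\{i\})^{-1},\qquad
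\gamma_\alpha=\gamma_j([j]).
\]
The first component of $\gamma_i(I)$ is the value of an $A$-valued polynomial $F_i(X_1,\dots,X_j)$ at the indicator vector of $I$, where
\[
F_0=\sum_{J\subseteq[j],\ |J|\le k}\Big(\prod_{i\in J}X_i\Big)\alpha|_J,\qquad
F_i=F_{i-1}\cdot\big(F_{i-1}|_{X_i=0}\big)^{-1}.
\]
The component of $F_i$ in $A_r$ is homogeneous of degree $r$. Also, $F_i=\one$ whenever one of $X_1,\dots,X_i$ is zero. Hence $F_j-\one$ is divisible by $X_1\cdots X_j$, and it has no component of degree less than $j$.

For every homomorphism $f\colon\Gamma\to\R$, the recursion gives
\[
f(\gamma_\alpha)=\sum_{I\subseteq[j]}(-1)^{j-|I|}f(\widehat\Phi(\alpha|_I)).
\]
We use this twice. First take $f=\des$, and let $\alpha$ be decreasing of size $k+1$. This gives $\gamma_\alpha=(\one,\pm1)$, so second components can be ignored from now on. Next let $f$ be the coefficient of an indecomposable permutation of size $j\le k$. For indecomposable $\alpha$, this gives
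\[
\gamma_\alpha=\one+\alpha+(\text{decomposable permutations of size }j)+(\text{higher terms}).
\]

If $w$ has several blocks, let $w=w'\oplus w''$ be its standard factorization into two Lyndon words. Define $\gamma_w$ recursively as the group commutator of $\gamma_{w'}$ and $\gamma_{w''}$. Its leading term $z_w$ is the Lie bracket of their leading terms. By induction, $z_w$ is the standard bracketing of the word $w$, plus permutations with more blocks. The standard bracketing equals $w$ plus an integer combination of lexicographically larger words with the same letters \cite[Theorem 5.1]{Reu}.
\end{proof}

Inflation reproduces these pairs at every scale. Let $T_N\subseteq\Sy_N$ be a non-empty set on which $\Phi$ is constant, and let $\tau,\tau_1,\tau_2,\ldots\in T_N$. Sorting occurrences by the copies that they meet gives
\begin{equation}\label{eq:inflate}
\occ(\pi,u[\tau_1,\tau_2,\dots])=\sum_\rho\occ(\rho,u)\sum_{\pi=\rho[\pi_1,\pi_2,\dots]}\ \prod_i\occ(\pi_i,\tau)
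\end{equation}
for $|\pi|\le k$, where the $\pi_i$ are non-empty. Only $\rho=\pi$ and patterns $\rho$ shorter than $\pi$ contribute. For $\rho=\pi$ the inner sum is $N^{|\pi|}$.

Suppose that $u_w[\tau_1,\tau_2,\dots]$ or $u_w'[\tau_1,\tau_2,\dots]$ is a direct summand of $\sigma$. Exchanging one for the other will be called a \emph{flip}. By \eqref{eq:inflate}, a flip changes $\Phi(\sigma)$ by $\pm N^{|w|}z_w$, plus terms of higher degree.

Given $\eta>0$ and $n$, let
\[
\mathcal N=\{k+1\}\cup\{k2^i: i\ge0,\ k2^i\le\eta n\}.
\]
A \emph{reservoir} is a direct sum, in a fixed order, of the following permutations: for each $w\in\Ly_k$ and $N\in\mathcal N$, take $k^k$ inflations of $u_w$ and $k^k$ inflations of $u_w'$ by elements of $T_N$. Its size is $\Theta(\eta n)$.

\begin{lemma}\label{lem:absorb}
For every $\eta>0$ there is $\theta>0$ with the following property for large $n$. Suppose that $\sigma\in\Sy_n$ has a reservoir as a direct summand, and that $a\in\Z^{\Ly_k}$ satisfies $|\occ(w,\sigma)-a_w|\le\theta n^{|w|}$ for all $w$. Then flips in the reservoir turn $\sigma$ into a permutation whose Lyndon counts are exactly $a$.
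\end{lemma}

\begin{proof}
Let $2\le j\le k$, and let $b$ be an integer with $|b|$ at most a small constant times $(\eta n)^j$. Then we can write
\[
b=\sum_{N\in\mathcal N}c_NN^j\qquad\text{with integers }|c_N|\le k^k,
\]
using only values $N=O(|b|^{1/j}+1)$. Indeed, choose $0\le c_{k+1}<k^j$ so that $k^j$ divides $b-c_{k+1}(k+1)^j$, and expand the quotient in base $2^j$. So for each $w$ of size $j$, we can add $bz_w$ in degree $j$ by flipping summands of total size $O(|b|^{1/j}+1)$.

We treat $j=2,\dots,k$ in turn. Suppose that the Lyndon counts of size less than $j$ are correct, and that those of each size $i\ge j$ have errors at most $\theta_jn^i$. The Lyndon coefficients of the elements $z_w$ with $|w|=j$ form a unitriangular integer matrix. Hence the errors of size $j$ are cancelled by some $\sum_wb_wz_w$ with integers $b_w=O(\theta_jn^j)$.

If $\theta_j$ is small in terms of $\eta$, flips realize this correction. They do not change counts of smaller size. They move $O(\theta_j^{1/j}n)$ points, so we may take $\theta_{j+1}=O(\theta_j^{1/j})$. A sufficiently small $\theta=\theta_2$ makes all the steps possible.
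\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound follows from the large deviation principle.

For the lower bound, fix a small $\eta>0$. The map $\Phi$ takes $N^{O(1)}$ values on $\Sy_N$, so we can choose $T_N$ with $|T_N|\ge N^Ne^{-O(N)}$. A reservoir $R$ contains a bounded number of inflating permutations of each size $N\in\mathcal N$. The number of ways to choose them is therefore at least
\[
n^{|R|}\exp\Big(-O\Big(\sum_{N\in\mathcal N}N\log\frac{en}N\Big)\Big)
\ \ge\ n^{|R|}\,e^{-O(\eta\log(1/\eta))\,n}.
\]
By \eqref{eq:inflate}, $\Phi(R)$ does not depend on this choice.

Pass to a subsequence along which the lower limit in the theorem is attained, $|R|/n$ tends to some $t=O(\eta)$, and the densities of $R$ tend to some $y\in clP_k$. Let
\[
x=\delta_{1/(1-t)}\big(v\,\delta_t(y)^{-1}\big)\in M,\qquad\text{so that}\qquad x*_ty=v .
\]
As $\eta\to0$, we have $x\to v$ uniformly in $y$. So $x\in clP_k$ when $\eta$ is small.

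Let $\rho$ be any permutation of size $n-|R|$ whose Lyndon densities are within $\theta'$ of $x$. The densities of large permutations are uniformly close to those of permutons. Hence, if $\theta'$ is small in terms of $\eta$ and $n$ is large, Lemma~\ref{lem:absorb} applies to $\rho\oplus R$ and $a^n$. From the resulting permutation we can read off $\rho$ and all the inflating permutations, because they occupy fixed positions.

We count the choices of $\rho$ by the large deviation principle. Using $n!\le(n-|R|)!\,n^{|R|}$ and $s\le0$, we obtain
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\frac{Z_n}{n!}\ \ge\ \sup_{|x'-x|<\theta'}s(x')-O(\eta\log(1/\eta)).
\end{equation}
Letting $\eta\to0$ gives the lower bound $s_*(v)$.

To see that this bound is finite, average a permuton over the cells of an $L\times L$ grid. This changes the densities by $O(1/L)$, and the result has entropy at least $-\log L$. So the supremum in \eqref{eq:lower} is bounded below in terms of $\theta'$ alone. The same $\eta$ and $\theta'$ work for all $v$ in a compact subset of $\inte clP_k$. Comparing \eqref{eq:lower} with the upper bound shows that $s$ is bounded on each such subset. In particular, $s_*(v)>-\infty$.

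It remains to prove the last assertion. We have
\[
H(\mu\oplus_t\nu)=(1-t)H(\mu)+tH(\nu)+(1-t)\log(1-t)+t\log t .
\]
The function $s$ is bounded near the interior point $p$, and $y\mapsto x*_ty$ is an open map. Hence
\[
s_*(\varphi_t(x))\ge s(x)-o(1)\qquad\text{as }t\to0^+,\text{ uniformly in }x\in clP_k .
\]
For rationals $h'<h$, the compact set $K=\{s\ge h\}\cap\{s_*\le h'\}$ is therefore disjoint from $\varphi_t(K)$ for all small $t>0$. As $t\to0$, the measure of $\varphi_t(K)$ tends to that of $K$, and $\varphi_t(K)$ eventually lies in any given neighborhood of $K$. So $K$ has measure zero. Being closed, it is also nowhere dense. These countably many sets cover $\{s_*<s\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
It is enough to count the vectors of Lyndon counts. After normalization, they lie within $o(1)$ of $clP_k$. Conversely, fix a compact subset of $\inte clP_k$. By Theorem~\ref{thm:exact} and compactness, for large $n$ every integer vector whose normalization lies in this subset occurs. Finally, $\partial clP_k$ has measure zero, by \eqref{eq:push} and the argument just used for $K$. Counting lattice points gives the result.
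\end{proof}

\section{Third main result: Exact mixing of classical and consecutive patterns}\label{sec:mixing}

Theorem~\ref{thm:BP} combines the consecutive statistics of one permutation with the classical statistics of another, in the limit. In the interior of the two regions, this can be done with no error and no change of size.

\begin{theorem}\label{thm:mixing}
Let $k\ge2$ and $\sigma_1^n,\sigma_2^n\in\Sy_n$. Suppose that the consecutive densities of $\sigma_1^n$ tend to a point $c$ in the relative interior of $P_k$, and that the classical densities of $\sigma_2^n$ tend to a point $v\in\inte clP_k$. Then for all large $n$ there is $\sigma_3^n\in\Sy_n$ such that
\[
\coc(\pi,\sigma_3^n)=\coc(\pi,\sigma_1^n)
\quad\text{and}\quad
\occ(\pi,\sigma_3^n)=\occ(\pi,\sigma_2^n)
\qquad\text{for all }\pi\in\Sy_k .
\]
\end{theorem}

\begin{proof}
Use the reservoir $R$ with $T_N=\{12\cdots N\}$. Since $N\ge k$, a window of $k$ positions meets at most two of the inflating runs. So the consecutive counts inside an inflation of $u$ depend only on $N$, $|u|$ and $\des u$. The windows that cross the ends of a summand are unaffected by a flip. By Lemma~\ref{lem:switch}, flips therefore preserve all consecutive counts of size $k$.

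We may pass to a subsequence along which $|R|/n\to t$, the classical densities of $R$ tend to $y$, and its consecutive densities tend to $c''\in P_k$. Define $x$ and $c'$ by
\[
x*_ty=v,\qquad(1-t)c'+tc''=c .
\]
For small $\eta$, we have $x\in clP_k$, and $c'$ lies in the relative interior of $P_k$. All coordinates of $c'$ are positive, because every edge of $\Ov(k)$ lies on a cycle.

By Theorem~\ref{thm:BP}, there are permutations $\rho_m$ with classical limit $x$ and consecutive limit $c'$. We can arrange $|\rho_m|=m$ for every $m$. To do so, let the inner permutation of the inflation grow slowly, sample the outer one at the appropriate size, and delete $o(m)$ final entries.

Fix a small $\varepsilon>0$. Let $\alpha$ be the pattern of the first $k-1$ entries of $\sigma_1^n$, and put
\[
\sigma'=\alpha\oplus R\oplus\rho_m,\qquad m=\lfloor(1-t-\varepsilon)n\rfloor,\qquad
b_\pi=\coc(\pi,\sigma_1^n)-\coc(\pi,\sigma').
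\]
Then $b_\pi/n\to\varepsilon c'_\pi>0$ for every $\pi\in\Sy_k$.

The windows of $\sigma'$ and of $\sigma_1^n$ trace walks in $\Ov(k)$, and both walks start at $\alpha$. Consider the multigraph with $b_\pi$ copies of each edge $\pi$. It is connected, and its degrees are those of a walk from the end of the first walk to the end of the second. So it has an Eulerian walk between these two vertices. The length of this walk is $\sum_\pi b_\pi=n-|\sigma'|$.

Extend $\rho_m$ to the right along this walk, one entry at a time, choosing each new value so that the last $k$ entries form the next edge. Call the result $\rho'$. Then $\alpha\oplus R\oplus\rho'$ has size $n$ and the same consecutive counts as $\sigma_1^n$. Its classical densities are within $O(\varepsilon)+o(1)$ of $v$.

For small $\varepsilon$, Lemma~\ref{lem:absorb} makes its Lyndon counts equal to those of $\sigma_2^n$. Then all classical counts of size $k$ agree, and the consecutive counts are unchanged.
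\end{proof}

The two kinds of patterns also have a common generalization. A \emph{vincular pattern} is a permutation whose positions are divided into consecutive \emph{segments}. In an occurrence, each segment must occupy adjacent positions. If there are $b$ segments, the density in $\sigma\in\Sy_n$ is the number of occurrences divided by $\binom nb$.

\begin{theorem}
For $k\ge3$, the set of limit points of the vectors of densities of all vincular patterns of size at most $k$ is homeomorphic to a closed ball.
\end{theorem}

\begin{proof}
Let $A$ have these patterns as a basis, graded by the number of segments. The product is the direct sum, which keeps the segments of both factors and is set to zero when the size exceeds $k$. Let $m$ be the coefficient of the pattern of size one. Divide each count by $n^b$, and let $C\subseteq A$ be the set of limit points.

In a direct sum $\sigma\oplus\tau$ of size $n$, only $O(n^{b-1})$ occurrences have a segment that crosses the junction. So $C$ is sum-closed, provided that the ratio of $|\sigma|$ to $|\tau|$ can be adjusted freely.

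To adjust it, cut $\sigma$ into pieces of length about $\sqrt{|\sigma|}$, and repeat each piece $N$ times in a row. Give the $r$-th copy of the entry $\sigma(i)$ the value $N(\sigma(i)-1)+r$. With probability $1-o(1)$ as $|\sigma|\to\infty$, a bounded number of random positions come from different pieces and lie far from the ends of their copies. They then see the same patterns as the corresponding positions of $\sigma$. So this operation multiplies the size by $N$ and changes the densities by $o(1)$, uniformly in $N$.

Finally, $n_1\ge\dim P_k+1\ge5$ by Theorem~\ref{thm:BP}. The classical patterns $231$, $312$ and $321$ give $n_3\ge3$. The excess is thus at least $4+2=6$, and Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
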